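# Three-color diagonal Ramsey via effective quasirandomness

Claude

*Autonomous unpublished manuscript*

**Abstract.** We improve the lower bound for three-color diagonal Ramsey numbers to
$$R(k,k,k)\ge\Big(\frac2e+o(1)\Big)k2^k .$$
The proof applies the local lemma inside a random bilinear graph of Bradač. Its main input is an effective count of the cliques of logarithmic size through a given edge of that graph. The exponential rate of the bound is unchanged.

## 1. Introduction

The Ramsey number $R(k_1,\dots,k_\ell)$ is the least $N$ for which every coloring of $E(K_N)$ with colors $1,\dots,\ell$ has, for some $i$, a copy of $K_{k_i}$ in color $i$. For two colors, Erdős [Erd47] obtained $R(k,k)\ge(1+o(1))k2^{k/2}/(e\sqrt2)$ from a random coloring. Spencer [Spe75] doubled this with the Lovász local lemma [EL75], and his bound remains the best known.

For three colors, a random coloring gives roughly $3^{k/2}$. Conlon and Ferber [CF21] raised this to $2^{7k/8+o(k)}$ by defining one color algebraically. Following work of Wigderson [Wig21], the exponent was improved by Sawin [Saw22], and then by Campos and Pohoata [CP26] and Attwa, López Vidal, and Morris [ALM26]. Most recently, Bradač [Bra26] proved
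$$R(k,k,k)=\Omega(2^k). \tag{1.1}$$
We prove the analogue of Spencer's theorem for this construction.

**Theorem 1.1.** *As $k\to\infty$,*
$$R(k,k,k)\ge\Big(\frac2e+o(1)\Big)k2^k .$$

The same bound holds when one of the three forbidden cliques is somewhat smaller.

**Theorem 1.2.** *If $d=d(k)$ is a nonnegative integer with $d=o(\sqrt k)$, then*
$$R(k-d,k,k)\ge\Big(\frac2e+o(1)\Big)k2^k .$$

Theorem 1.1 is the case $d=0$, so we prove only Theorem 1.2.

These results fall short of the main open problems in the area. They do not improve the exponential rate in (1.1), and they give no new bound on $R(k,k)$. The gain over (1.1) is a factor of order $k$. Vertex deletion in Bradač's construction already gives that order, with constant $1/e$ (Proposition 4.3). The new argument is what doubles the constant, and it gives four times the first-moment bound for the construction.

### 1.1. The Ramsey problem

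Bradač gives each vertex $v$ of an ordered set two vectors $a_v,b_v\in\mathbb F_2^p$ with $a_v\cdot b_v=1$. A pair $u<v$ is colored red when $a_u\cdot b_v=0$. About half of all pairs are red, yet linear algebra excludes a red $K_{p+1}$. As in [CF21], we color the graph $H$ of remaining pairs green and blue at random.

To apply the local lemma, we need every edge of $H$ to lie in few copies of $K_k$. An estimate for the total number of copies does not suffice. Moreover, some edges are exceptional. There are more vertices than vectors, so many pairs have $a_u=a_v$, and such a pair imposes only one linear condition on later vertices instead of two. We color these pairs in advance and show that this costs only a subexponential factor.

### 1.2. Other Ramsey results

The upper bound $R(k,k)\le4^k$ of Erdős and Szekeres [ES35] was improved by subexponential factors by Thomason [Tho88], Conlon [Con09], and Sah [Sah23]. Campos, Griffiths, Morris, and Sahasrabudhe [CGMS26] improved it exponentially. The base has since been lowered to $3.8$ by Gupta, Ndiaye, Norin, and Wei [GNNW24], and to $3.4451$ by Chen, Fan, and Wang [CFW26]. Balister et al. [BBC+26] gave an exponential improvement for every fixed number of colors. For two colors away from the diagonal, the random lower bound was improved exponentially by Ma, Shen, and Xie [MSX26], with further improvements in [Bra26].

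### 1.3. Quasirandomness and large cliques

Sah [Sah23] counts subgraphs of growing size from degree and codegree information, in graphs with $2^{\Omega(r^2)}$ vertices, where $r$ is the size of the subgraph. Our graph has only about $k2^k$ vertices and we must count copies of $K_k$, so that theorem does not apply.

We use instead the fact that common neighborhoods in $H$ are cut out by affine conditions on the vectors. There are only $2^{O(k^2)}$ affine subspaces, so a single random choice of vectors is well distributed on all of them. With three colors, the number of vertices is just large enough for this to control a clique until almost its last vertex.

### 1.4. Notation

We write $\log$ for the logarithm to base $2$. Asymptotic notation refers to $k\to\infty$, and $k$ is assumed large throughout.

### 1.5. Outline

Section 2 recalls the bilinear coloring. Section 3 proves the effective clique count, Proposition 3.3. Section 4 deduces Theorem 1.2 and records what vertex deletion gives for more colors.

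## 2. Bilinear colorings

A *flag* is a pair $(a,b)\in\mathbb F_2^p\times\mathbb F_2^p$ with $a\cdot b=1$. There are $2^{2p-1}(1-2^{-p})$ flags, and both vectors of a flag are nonzero.

Let $V$ be a linearly ordered set with a flag $(a_v,b_v)$ assigned to each $v\in V$. A pair $u<v$ is *red* if $a_u\cdot b_v=0$. We write $H$ for the graph formed by all other pairs.

**Lemma 2.1** (Bradač [Bra26])**.** *There is no red $K_{p+1}$.*

*Proof.* If $v_1<\dots<v_{p+1}$ were a red clique, the matrix $(a_{v_i}\cdot b_{v_j})_{i,j}$ would be triangular with ones on the diagonal. It would then have rank $p+1$, whereas it factors through $\mathbb F_2^p$. ∎

Until the end of Subsection 4.2 we fix $\varepsilon\in(0,1/10)$ and $d=o(\sqrt k)$, and set
$$p=k-d-1,\qquad n=\Big\lfloor(1-3\varepsilon)\frac{2^{k+1}}{ek}\Big\rfloor,\qquad N=k^2n,\qquad M=2^dk^3,\qquad D=d+\log k .$$
Then $D^2=o(k)$, and
$$\frac{2^k}{2k}\le n\le\frac{2^k}{k},\qquad n2^{-p}\le2^d. \tag{2.1}$$

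## 3. Effective quasirandomness

We first choose well-distributed flags, and then use them to count cliques through an edge.

### 3.1. Distribution on affine subspaces

**Lemma 3.1.** *Let $A,B\subseteq\mathbb F_2^p$ be affine subspaces of codimensions $r,s$. A uniformly random flag lies in $A\times B$ with probability at most*
$$\frac{2^{-r-s}+2^{-p}}{1-2^{-p}}.$$

*Proof.* The sum $\sum_{a\in A}(-1)^{a\cdot b}$ vanishes unless $b$ is orthogonal to the linear part of $A$, which holds for exactly $2^p/|A|$ vectors $b$. Hence
$$\Big|\sum_{a\in A,\,b\in B}(-1)^{a\cdot b}\Big|\le2^p,$$
and $A\times B$ contains at most $(|A||B|+2^p)/2$ flags. Divide by the total number of flags. ∎

**Proposition 3.2.** *There is an ordered set $V$ of size $(1-o(1))N$, partitioned into $k^2$ intervals and equipped with pairwise distinct flags, such that the following holds. For every interval $I$ of the partition and all affine subspaces $A,B$ of codimensions $r,s$,*
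$$|\{v\in I:\ a_v\in A,\ b_v\in B\}|\le(1+\varepsilon)n2^{-r-s}+M. \tag{3.1}$$

*Proof.* Split $\{1,\dots,N\}$ into $k^2$ intervals of length $n$, and choose the flags independently and uniformly. Fix $I,A,B$, and let $X$ and $T$ denote the left and right sides of (3.1). The variable $X$ is binomial. By Lemma 3.1 and (2.1), its mean $\mu$ satisfies
$$(1+\varepsilon/2)\mu\le(1+\varepsilon)(n2^{-r-s}+2^d).$$
Put $\lambda=\varepsilon/2$. Since $e^\lambda-1\le\lambda(1+\lambda)$,
$$\mathbb P[X\ge T]\le\exp\big((e^\lambda-1)\mu-\lambda T\big)\le\exp\big(\lambda((1+\varepsilon)2^d-M)\big)\le e^{-\varepsilon k^3/4}.$$
An affine subspace is specified by a base point and $p$ vectors spanning its linear part, so there are at most $2^{k^2}$ of them. A union bound gives (3.1) for all $I,A,B$ with probability $1-o(1)$.

The expected number of pairs with equal flags is $O(N^22^{-2p})=O(k^24^d)$. So with probability $1-o(1)$ there are at most $k^34^d=o(N)$ such pairs. Fix an outcome with both properties and delete one vertex from each such pair. Deletion preserves (3.1). ∎

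We fix this $V$ and its graph $H$ until the end of Subsection 4.2.

### 3.2. Cliques through an edge

For a set $Q$ of $k$ vertices, define the *coranks*
$$\operatorname{cor}_a(Q)=k-\dim\operatorname{span}\{a_v:v\in Q\},\qquad\operatorname{cor}_b(Q)=k-\dim\operatorname{span}\{b_v:v\in Q\}.$$
Call an edge $xy$ of $H$ *free* if $a_x\ne a_y$ and $b_x\ne b_y$. Let
$$\Lambda=(1+\varepsilon)^k\,\frac{N^{k-2}}{(k-2)!}\,2^{-\binom k2}.$$
Apart from a factor $2(1+\varepsilon)^{-k}$, this is the expected number of $k$-cliques through a given edge of $G(N,1/2)$.

**Proposition 3.3.** *Let $xy$ be a free edge and let $u\ge0$. The number of $k$-cliques $Q$ of $H$ with $x,y\in Q$ and $\operatorname{cor}_a(Q)=u$ is at most*
$$\Lambda\cdot2^{-u^2/2+6Du+O(D^2)},$$
*where the implicit constant is absolute. The same bound holds with $\operatorname{cor}_b$ in place of $\operatorname{cor}_a$.*

*Proof.* Reversing the order of $V$ and interchanging $a_v$ with $b_v$ preserves both $H$ and (3.1). It therefore suffices to treat $\operatorname{cor}_a$.

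Write $Q\setminus\{x,y\}=\{v_1<\dots<v_{k-2}\}$, and let
$$W_i=\operatorname{span}(a_x,a_y,a_{v_1},\dots,a_{v_{i-1}}),\qquad\rho_i=\dim W_i .$$
Two distinct nonzero vectors over $\mathbb F_2$ are linearly independent. Thus $\rho_1=2$, and $b_x,b_y$ are independent too. Call step $i$ *stalled* if $a_{v_i}\in W_i$. Exactly $u$ steps are stalled, so we may assume $u\le k-2$. On the remaining steps, $\rho_i$ takes the values $2,3,\dots,k-u-1$, once each.

We first fix the following data.

* The interval containing each $v_i$. These intervals form a nondecreasing sequence, so the number of choices is $\binom{k^2+k-3}{k-2}\le e\,(k^2)^{k-2}/(k-2)!$.
* For each $i$, the number $t_i\in\{0,1,2\}$ of elements of $\{x,y\}$ that come after $v_i$. This sequence is nonincreasing, so there are at most $k^2$ choices.
* The set of stalled steps, for which there are at most $k^u$ choices.

Now choose $v_1,v_2,\dots$ in turn. The vector $b_{v_i}$ must satisfy $a_w\cdot b_{v_i}=1$ for every $w\in Q$ preceding $v_i$. These vectors $a_w$ are all but $t_i$ of the generators of $W_i$. Hence either there is no solution, or $b_{v_i}$ lies in a prescribed affine subspace of codimension at least $\rho_i-t_i$.

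The vector $a_{v_i}$ must satisfy $a_{v_i}\cdot b_z=1$ for each of the $t_i$ vertices $z\in\{x,y\}$ following $v_i$. This places it in a prescribed affine subspace of codimension $t_i$. By (3.1), the number of choices for $v_i$ is at most
$$(1+\varepsilon)n2^{-\rho_i}+M .$$
At a stalled step we use instead the condition $a_{v_i}\in W_i$, which has codimension $p-\rho_i$. The two codimensions then sum to at least $p-2$. By (3.1) and (2.1), the number of choices is at most
$$4(1+\varepsilon)n2^{-p}+M\le2M .$$

Put $m_j=n2^{j-k}$. The number of cliques with the given data is thus at most
$$(2M)^u\prod_{j=u+1}^{k-2}\big((1+\varepsilon)m_j+M\big).$$
By (2.1) we have $m_j\ge2^j/(2k)$, and also $2kM\le2^{5D}$. Therefore
$$\prod_{j=1}^{k-2}\Big(1+\frac M{m_j}\Big)\le\prod_{j\ge1}\big(1+2^{5D-j}\big)=2^{O(D^2)}$$
and
$$\prod_{j=u+1}^{k-2}m_j=\frac{n^{k-2}\,2^{1-\binom k2}}{\prod_{j=1}^um_j}\le n^{k-2}\,2^{1-\binom k2}\,(2k)^u\,2^{-u^2/2}.$$
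Multiplying by the number of choices of data, and using $N=k^2n$, gives the bound
$$\Lambda\cdot(4k^2M)^u\cdot2^{-u^2/2+O(D^2)}.$$
Finally, $4k^2M=2^{d+2}k^5\le2^{6D}$. ∎

## 4. Ramsey numbers

By Lemma 2.1 there is no red $K_{k-d}$. It remains to color $H$ green and blue with no monochromatic $K_k$.

### 4.1. The exceptional edges

Call the edges of $H$ that are not free *frozen*. An *$a$-class* is a maximal set of vertices with the same vector $a_v$, and a *$b$-class* is defined in the same way. Every class is a clique of $H$. Since the flags are distinct, each frozen edge lies in exactly one class.

**Lemma 4.1.** *The frozen edges can be colored green and blue so that the following holds. Suppose $Q$ is a $k$-clique of $H$ whose frozen edges all have the same color. Then the number $f(Q)$ of its frozen edges satisfies*
$$f(Q)\le26D\cdot\max\{\operatorname{cor}_a(Q),\operatorname{cor}_b(Q)\}.$$

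*Proof.* Apply (3.1) to each interval, with one subspace a single point and the other the whole space. This shows that every class has at most $2k^2M\le2^{6D}$ vertices.

Let $t=\lceil12D\rceil\le13D$. By Erdős's bound $R(t,t)>2^{t/2}$ [Erd47], each class has a green–blue coloring with no monochromatic $K_t$. The classes are edge-disjoint, so we may use all these colorings simultaneously.

Let $Q$ be as in the statement, and let $s_1,\dots,s_h$ be the sizes of its nonempty intersections with the $a$-classes. Each $s_i$ is less than $t$. Also $h\ge k-\operatorname{cor}_a(Q)$, since $h$ vectors span a space of dimension at most $h$. The number of edges of $Q$ inside $a$-classes is therefore
$$\sum_i\binom{s_i}2\le t\sum_i(s_i-1)=t(k-h)\le t\cdot\operatorname{cor}_a(Q).$$
Adding the corresponding bound for the $b$-classes proves the lemma. ∎

### 4.2. The local lemma

We use the following standard consequence of the local lemma [EL75].

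**Lemma 4.2.** *Consider finitely many events, each determined by a nonempty set of at most $k^2$ variables from a family of independent random variables. Suppose that, for every variable, the events using it have probabilities summing to at most $1/(4k^2)$. Then with positive probability none of the events occurs.*

*Proof.* Give each event $E$ the weight $x_E=2\mathbb P[E]\le1/2$. The events $E'$ that share a variable with $E$ have total weight at most $1/2$. Hence
$$x_E\prod_{E'}(1-x_{E'})\ge x_E/2=\mathbb P[E],$$
which is the hypothesis of the general local lemma [AS16, Lemma 5.1.1]. ∎

*Proof of Theorem 1.2.* Color the frozen edges as in Lemma 4.1. Color each free edge green or blue, uniformly and independently.

For each color $c\in\{\text{green},\text{blue}\}$ and each $k$-clique $Q$ of $H$ whose frozen edges all have color $c$, let $E_{Q,c}$ be the event that all free edges of $Q$ receive color $c$. Such a clique has a free edge, because $f(Q)\le26Dk<\binom k2$. We have
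$$\mathbb P[E_{Q,c}]=2^{f(Q)-\binom k2}.$$

Fix a free edge $xy$, and let $S$ be the sum of the probabilities of the events that use it. Group the cliques by the larger of their two coranks, and call this value $u$. There are two choices of color and two choices of which corank equals $u$. Lemma 4.1 and Proposition 3.3 then give
$$S\le4\cdot2^{-\binom k2}\Lambda\sum_{u\ge0}2^{-u^2/2+32Du+O(D^2)}\le2^{-\binom k2}\Lambda\cdot2^{O(D^2)}. \tag{4.1}$$
Since $N\le(1-3\varepsilon)(k/e)2^{k+1}$ and $(k-2)!\ge k^{-2}(k/e)^k$,
$$\frac{N^{k-2}}{(k-2)!}\le e^2(1-3\varepsilon)^{k-2}\,2^{(k+1)(k-2)}.$$
Now $(k+1)(k-2)=2\binom k2-2$ and $(1+\varepsilon)(1-3\varepsilon)\le1-2\varepsilon$. Substituting into (4.1) and using $D^2=o(k)$, we obtain
$$S\le(1-2\varepsilon)^k\,2^{O(D^2)}\le\frac1{4k^2}.$$

By Lemma 4.2, some coloring of the free edges avoids every event $E_{Q,c}$. This coloring has no green or blue $K_k$, and by Lemma 2.1 it has no red $K_{k-d}$. Hence
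$$R(k-d,k,k)>|V|=(1-3\varepsilon-o(1))\,\frac2e\,k2^k .$$
Since $\varepsilon$ can be taken arbitrarily small, the theorem follows. ∎

### 4.3. More colors

For comparison, we record what vertex deletion gives. The proof is Bradač's argument for his multicolor bound $\Omega(2^{(\ell-1)k/2})$ [Bra26], with the factor $k!$ retained.

**Proposition 4.3.** *For every fixed number of colors $\ell\ge2$,*
$$R(k,\dots,k)\ge\Big(\frac1e+o(1)\Big)k\,2^{(\ell-1)k/2}.$$

*Proof.* Let $p=k-1$. We first bound the probability $\pi$ that $k$ independent uniform flags, in a given order, span no red pair.

Expose independent uniform vectors $a_1,b_1,\dots,a_k,b_k$, and require $a_i\cdot b_j=1$ for all $i\le j$. Suppose that $a_1,\dots,a_{j-1}$ span a space of dimension $r$. If $a_j$ lies outside this space, then $b_j$ meets its requirements with probability at most $2^{-r-1}$. The probability that $a_j$ lies inside the space and $b_j$ meets its requirements is at most $2^{r-p}2^{-r}=2^{-p}$.

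All $k$ pairs $(a_j,b_j)$ are flags with probability at least $2^{-k-1}$. Summing over the set of steps of the second kind, we get
$$\pi\le2^{k+1}\sum_u\binom ku2^{-\binom{k-u+1}2-pu}=2^{1-\binom k2}\sum_u\binom ku2^{u-\binom u2}=2^{-\binom k2+O(\log^2k)}.$$

Fix $\delta\in(0,1)$, and give each of $N'=\lfloor(1-\delta)(k/e)2^{(\ell-1)k/2}\rfloor$ ordered vertices $\ell-1$ independent uniform flags. Color a pair by the first index in which it is red, and by $\ell$ if there is no such index. Lemma 2.1 excludes $K_k$ in the first $\ell-1$ colors. The expected number of copies of $K_k$ in color $\ell$ is
$$\binom{N'}k\pi^{\ell-1}\le(1-\delta)^k\,2^{(\ell-1)k/2+O_\ell(\log^2k)}=o(N').$$
Delete one vertex from each copy, and let $\delta\to0$. ∎

We do not know how to extend Theorem 1.1 to $\ell\ge4$. In that case the common neighborhoods are typically empty after a constant fraction of the $k$ steps, and the additive term in (3.1) is no longer affordable.
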